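\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ball}{\mathbb B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
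\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Imag}{Im}

\title{Local holomorphic classification of generalized complex structures on transitive Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailey proved that a smooth generalized complex structure on an exact Courant algebroid is locally the product of a symplectic structure and a holomorphic Poisson structure. On transitive Courant algebroids, Cort\'es and David found a normal form at regular points, under further assumptions on the Lie algebras involved.

We give the local classification on every transitive Courant algebroid and at every point. A complete invariant consists of an integer and a germ of holomorphic Dirac structure. The normal form is reached without loss of regularity, for real analytic structures and for structures of any non-integer H\"older class $C^r$, $r>0$ (for $r\le1/2$, integrability is defined by approximation). This also sharpens the exact case. The proof uses an elliptic choice of gauge and a Moser argument, and needs no Nash--Moser iteration.
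\end{abstract}

\section{Local structure on transitive Courant algebroids}

\begin{defn}\label{def gc}
Let $\fg$ be a real Lie algebra with a nondegenerate invariant symmetric form $(\cdot,\cdot)$ of any signature. For open $U\subset\R^m$, equip $E=TU\oplus\fg\oplus T^*U$ with the projection $\pi:E\to TU$ (the \emph{anchor}) and with
\begin{align*}
\pair{X+a+\xi,\,Y+b+\eta}&=\xi(Y)+\eta(X)+(a,b),\\
[X+a+\xi,\,Y+b+\eta]&=[X,Y]+\big(Xb-Ya+[a,b]_\fg\big)+\big(\mathcal L_X\eta-\iota_Yd\xi+(da,b)\big).
\end{align*}
An \emph{almost generalized complex structure} is an orthogonal endomorphism $J$ of $E$ with $J^2=-1$. We identify it with its $+i$-eigenbundle $L\subset E_\C$, a Lagrangian subbundle with $L\cap\bar L=0$. It is a \emph{generalized complex structure} if the Nijenhuis tensor $N_L(e_1,e_2,e_3)=\pair{[e_1,e_2],e_3}$, $e_i\in\Gamma(L)$, vanishes.
\end{defn}

A Courant algebroid is \emph{transitive} if its anchor is surjective. By a theorem of \v Severa, each one is locally isomorphic to some $E$ as above; see \cite[Cor.~5.8]{BBLM}. The exact ones are those with $\fg=0$. We fix $\fg$ and work with germs at $0\in\R^m$.

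Let $G$ be the simply connected group of $\fg$, and let $\Omega$ be the bi-invariant 3-form on $G$ with $\Omega(a,b,c)=\frac12([a,b]_\fg,c)$. The radial homotopy on $\fg$ gives a 2-form $\varpi$ with $d\varpi=-\exp^*\Omega$. It vanishes at $0$ and extends holomorphically to $\fg_\C$. We write $\Aut(\fg)$ for the group of orthogonal automorphisms of $\fg$. For a $\fg$-valued 1-form $\theta$ and a 2-form $B$, put
\begin{equation}\label{etB}
e^{\theta,B}(Y+b+\eta)=Y+\big(b-\theta(Y)\big)+\big(\eta+\iota_YB+(\theta,b)-\tfrac12(\theta,\theta(Y))\big).
\end{equation}

\begin{defn}\label{def iso}
A \emph{Courant isomorphism of class $C^r$} is a bundle map
\[
\Phi=\phi_*\circ A\Ad_g\circ\, e^{g^{-1}dg,\,B},
\]
written $\Phi=(\phi,A,g,B)$. Here $\phi$ is a $C^{r+1}$ diffeomorphism, $A\in\Aut(\fg)$ is constant, $g$ is a $C^{r+1}$ map to $G$, and $B$ is a $C^r$ 2-form with $dB=-g^*\Omega$ in the sense of distributions. For germs we require $\phi(0)=0$ and normalize $g(0)=1$. Germs related by such a map are \emph{$C^r$-equivalent}.
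\end{defn}

For $r\ge1$ these are locally all the $C^r$ bundle isomorphisms which preserve anchor, pairing and bracket (Section \ref{iso section}). The same formula defines \emph{complex} Courant isomorphisms of $E_\C$, for which $g$ and $B$ are complex. It also defines \emph{holomorphic} Courant isomorphisms of $T_{1,0}\C^k\oplus\fg_\C\oplus T^*_{1,0}\C^k$, for which $A\in\Aut(\fg_\C)$.

\begin{defn}
A \emph{centred holomorphic Dirac structure} is a germ at $0\in\C^k$ of a holomorphic involutive Lagrangian subbundle $D\subset T_{1,0}\C^k\oplus\fg_\C\oplus T^*_{1,0}\C^k$ whose anchor vanishes at $0$. Its fibre at $0$ is $\fl\oplus T^*_{1,0}$ for a Lagrangian subalgebra $\fl\subset\fg_\C$. Two such structures are \emph{isomorphic} if they are related by a holomorphic Courant isomorphism whose component $A$ is real.
\end{defn}

\begin{example}
If $\fg=0$, then $D$ is the graph of a holomorphic Poisson structure $\beta$ with $\beta(0)=0$. If $\fg$ is the Euclidean plane, choose an isotropic $e\in\fg_\C$ with $(e,\bar e)=1$. For any holomorphic Poisson vector field $Z$ of $\beta$ with $Z(0)=0$, the elements $e-Z$ and $\xi+\beta(\xi)+\xi(Z)\bar e$, for $\xi\in T^*_{1,0}$, span a centred holomorphic Dirac structure.
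\end{example}

\begin{example}[The models]\label{model}
Take $D$ as above and an integer $s\ge0$. Put $\fh=\fl\cap\fg$, and choose a vector space complement $\fc$ to $\fh^\perp$ in $\fg$. On $\R^{2s}\times\fc\times\C^k$, with coordinates $(q,y,z)$, let
\[
K=T_\C(\R^{2s}\times\fc)\oplus T_{0,1}\C^k,\qquad
\Gamma=\big(\mathrm{id},\,1,\,\exp(iy),\,i\omega+(iy)^*\varpi\big),
\]
where $\omega$ is the standard symplectic form on $\R^{2s}$. Then $\Gamma$ is a complex Courant isomorphism, so
\[
L(s,D)=\Gamma(K\oplus D)
\]
is Lagrangian and involutive. By Proposition \ref{linear}, it is a generalized complex structure near $0$. If the form on $\fg$ is definite, or if $\fg=0$, then $\fh=\fc=0$, and $L(s,D)$ is the product of a symplectic structure with $T_{0,1}\oplus D$.
\end{example}

In the exact case, Gualtieri \cite{Gu} found the normal form at regular points, and Abouzaid and Boyarchenko \cite{AB} split off the symplectic factor at an arbitrary point. The remaining factor is the subject of the main theorem of Bailey's thesis.

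\begin{thm}[Bailey \cite{Ba1,Ba2}; Bailey, Gualtieri \cite{BG}]\label{known}
Let $\fg=0$. Every smooth generalized complex germ is smoothly equivalent to a model $L(s,D)$, and the holomorphic Poisson germ $D$ is unique up to isomorphism.
\end{thm}

Existence and uniqueness are both proved by Nash--Moser iteration, as is the neighbourhood theorem of \cite{BCL}. Bailey remarks in \cite{Ba2} that the iteration also works in finite smoothness, without specifying the class, and expresses the hope for an easier proof.

For $\fg\ne0$, Cort\'es and David \cite{CD} classify germs at regular points under the following assumptions: $\fg$ is compact semisimple with a form of neutral signature, the associated bundle of Lagrangian subalgebras is locally constant, and its fibre $\fl$ is normalized by a Cartan subalgebra. This corresponds to a constant $D=\fl\oplus T^*_{1,0}$, and the factor $\fc$ already appears in their normal form. See also \cite{CD2} for nondegenerate structures, and \cite{CP} for deformation theory on compact manifolds.

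We remove all of these assumptions, as well as smoothness. Call $r$ \emph{admissible} if it is a positive non-integer, or $\infty$, or $\an$ (real analytic). The Nijenhuis tensor of a $C^r$ structure is defined as a distribution when $r>1/2$. To include smaller exponents, we pass to the closure of the equation $N_L=0$.

\begin{defn}\label{def weak}
An almost generalized complex structure $L$ of class $C^r$ is \emph{integrable}, or a \emph{generalized complex structure of class $C^r$}, if near each point there are $\alpha>0$ and smooth almost generalized complex structures $L_\nu$ such that $L_\nu\to L$ in $C^\alpha$ and $N_{L_\nu}\to0$ in $L^2$.
\end{defn}

For $r>1/2$ this is equivalent to $N_L=0$. For every $r>0$ it is necessary for the existence of a normal form. Both facts are proved in Proposition \ref{weak}.

\begin{mainthm}
\leavevmode
\begin{enumerate}
\item[(a)] Let $r$ be admissible. Near any point, a generalized complex structure of class $C^r$ on a transitive Courant algebroid is $C^r$-equivalent to a model $L(s,D)$.
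\item[(b)] For two models $L(s,D)$ and $L(s',D')$, with any choices of the complements, the following are equivalent:
\begin{enumerate}
\item[(i)] they are $C^\alpha$-equivalent for some $\alpha>0$;
\item[(ii)] they are real analytically equivalent;
\item[(iii)] $s=s'$, and $D$ is isomorphic to $D'$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Thus, in every admissible class, germs are classified by the pairs $(s,[D])$ with $2s+\dim\fh+2k=m$. The theorem is proved in Section \ref{final section}. All the analysis is contained in the following statement.

\begin{mainlem}
\leavevmode
\begin{enumerate}
\item[(a)] For admissible $r$, a generalized complex germ of class $C^r$ is $C^r$-equivalent to a real analytic germ with vanishing Nijenhuis tensor.
\item[(b)] If two real analytic generalized complex germs are $C^\alpha$-equivalent for some $\alpha>0$, then they are real analytically equivalent.
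\end{enumerate}
\end{mainlem}

\subsection{Type change and sharpness}

The \emph{type} of $L$ at a point is the codimension of $\pi(L)$ in the complexified tangent space. For $L(s,D)$ it equals $k-\dim\pi(D_z)$, which gives the following.

\begin{cor}
On a transitive Courant algebroid there are local coordinates $\R^{m-2k}\times\C^k$ in which each set $\{\mathrm{type}\ge j\}$ is the product of $\R^{m-2k}$ with a complex analytic subset of $\C^k$.
\end{cor}

\begin{rem}[The regularity is optimal]
A structure which is $C^{r'}$-equivalent to a model is itself $C^{r'}$, so the conclusion of (a) cannot be improved. For a positive integer $r$, it fails. Indeed, there is a $C^r$ complex structure on $\R^2$ with no $C^{r+1}$ holomorphic coordinate at $0$ \cite{Yao}, and an equivalence with a model would supply such a coordinate $\phi$.
\end{rem}

\begin{rem}[Transitivity is needed]
Let $F$ be the tangent bundle of the foliation of $\C^2\times\R$ by the sets $\C^2\times\{t\}$. For a smooth function $\kappa$, the leafwise holomorphic Poisson structure $\kappa(t)\,\del_{z_1}\wedge\del_{z_2}$ defines a generalized complex structure on the Courant algebroid $F\oplus F^*$. If $\kappa^{-1}(0)$ is a Cantor set, the locus of maximal type is not locally connected. The structure is then not equivalent to an analytic one.
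\end{rem}

\begin{rem}[The models need not be polynomial]
Bailey \cite{Ba1,Ba2} asks whether holomorphic Poisson germs can always be made polynomial. A classical example shows that they cannot. Let
\[
f=z_1z_2(z_2-z_1)\big(z_2-(3+z_3)z_1\big)\big(z_2-4e^{z_3}z_1\big).
\]
The bivector $f\,\del_{z_1}\wedge\del_{z_2}$ on $\C^3$ is Poisson. Whitney \cite{Wh} showed that its zero set $\{f=0\}$ is not biholomorphic at $0$ to the germ of an algebraic set.
\end{rem}

\subsection{Outline of the proof}

Section \ref{deformation section} sets up the formulas, and Section \ref{linear section} normalizes a single fibre.

In Section \ref{gauge section} we choose a gauge in which integrability becomes an elliptic system with analytic coefficients. This is the idea of Malgrange's proof of the Newlander--Nirenberg theorem \cite{Ma}, which Hill and Taylor \cite{HT} extended to $r>1/2$. We write the gauge condition in divergence form, so that it can be solved for every $r>0$. We then impose it on a whole approximating sequence, as in Uhlenbeck's compactness theorem \cite{Uh}.

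An equivalence between analytic structures need not be analytic, since it can be composed with a rough Hamiltonian symmetry. In Section \ref{symmetry section} we use this freedom to make the equivalence satisfy an elliptic system. The symmetries are described by generating functions, adapted from the local symplectic realizations of Weinstein \cite{We} and Karasev \cite{Ka}.

In Section \ref{final section} we complexify an analytic structure and contract it along the image of its anchor. This is modelled on the dilation arguments of \cite{BLM,BBLM} and \cite[Ch.~4]{Ba1}. The contraction is not real, but the decomposition $E_\C=E\oplus L$ lets us replace its generator by a real one.

\section{Deformations and Courant isomorphisms}\label{deformation section}

Write $E=U\times V$, where $V=\R^m\oplus\fg\oplus(\R^m)^*$. Identify $\wedge^2V$ with the skew endomorphisms of $V$ by $(v\wedge w)f=\pair{w,f}v-\pair{v,f}w$. The bracket then reads
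\begin{equation}\label{bracket}
[e,f]=\del_{\pi e}f-\sigma(\nabla e)f+[e,f]_\fg,\qquad \sigma(\nabla e)=\sum_i\del_ie\wedge dx^i,
\end{equation}
where $[e,f]_\fg$ is the pointwise bracket of the $\fg$-components.

\subsection{Courant isomorphisms}\label{iso section}

An orthogonal, anchor-preserving bundle map over the identity has the form $S\circ e^{\theta,B}$, where $S(x)$ is an orthogonal map of $\fg$. Testing \eqref{bracket} on constant sections shows that it preserves the bracket if and only if
\[
S(x)\in\Aut(\fg),\qquad S^{-1}dS=\ad_\theta,\qquad d\theta(X,Y)=-[\theta X,\theta Y]_\fg,
\]
and $dB(X,Y,Z)=-\frac12([\theta X,\theta Y]_\fg,\theta Z)$. Locally this means that $\theta=g^{-1}dg$, $S=A\Ad_g$ and $dB=-g^*\Omega$, as in Definition \ref{def iso}.

With $(\theta\wedge\theta')(X,Y)=(\theta X,\theta'Y)-(\theta Y,\theta'X)$, formula \eqref{etB} gives
\begin{equation}\label{heisenberg}
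e^{\theta,B}e^{\theta',B'}=e^{\theta+\theta',\;B+B'+\frac12(\theta\wedge\theta')}.
\end{equation}
So the 2-form of a composite $(\mathrm{id},1,g,B)\circ(\mathrm{id},1,g',B')$ is $B+B'$ plus the pullback by $(g,g')$ of a smooth form on $G\times G$. Pullback by $C^1$ maps commutes with $d$ in the sense of distributions. Hence Courant isomorphisms of class $C^r$ are closed under composition and inversion, also when $r<1$.

To a section $u=X+a+\xi$ for which $\mathrm{id}+X$ is a diffeomorphism, we associate
\[
\Phi_u=\big(\mathrm{id}+X,\;1,\;\exp(-a),\;d\xi+(-a)^*\varpi\big).
\]
Its fibre map $V\to V$ at $x$ is an analytic function of $u(x)$ and $\nabla u(x)$, namely
\begin{equation}\label{fibre}
F(u,\nabla u)=1+\sigma(\nabla u)+O(|u|+|\nabla u|^2).
\end{equation}
Any Courant isomorphism agrees on the fibre over $0$ with an analytic one, of the form $A\Phi_u$ with $u$ linear.

\begin{lem}\label{potential}
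Let $0<\alpha<1$, and let $\Phi$ be a germ of class $C^\alpha$ which is the identity on the fibre over $0$. Then $\Phi=\Phi_u$ with $u\in C^{1+\alpha}$, $u(0)=0$, $\nabla u(0)=0$ and $\dv\xi=0$.
\end{lem}

\begin{proof}
The components $X$ and $a$ are determined by $\phi$ and $g$. The form $b=B-(-a)^*\varpi$ is closed, of class $C^\alpha$, and zero at $0$. Let $\chi$ be a cutoff equal to $1$ near $0$, and let $\mathcal N$ be the Newton potential inverting $dd^*+d^*d$. Then $\xi=d^*\mathcal N(\chi b)$ is coclosed and $C^{1+\alpha}$. Near $0$, the error $b-d\xi=d^*\mathcal N(d\chi\wedge b)$ is smooth and closed, so we may add to $\xi$ a smooth coclosed primitive of it. Finally, subtract the first-order Taylor polynomial of $\xi$ at $0$, which is closed and coclosed.
\end{proof}

In the same way, a holomorphic germ with $A=1$ is $\Phi_u$ for a holomorphic $u$ with $u(0)=0$.

\subsection{Flows}\label{flow section}

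The flow $\Phi_t$ of a smooth time-dependent section $v_t=X_t+a_t+\xi_t$ is defined by $\frac d{dt}\Phi_{t*}e=-[v_t,\Phi_{t*}e]$. It consists of Courant isomorphisms $(\phi_t,1,g_t,B_t)$, because $[v_t,\cdot]$ is a derivation. By \eqref{bracket}, the fibre maps satisfy
\begin{equation}\label{flow fibre}
\dot F_t(x)=\big(\sigma(\nabla v_t)-[v_t,\cdot]_\fg\big)\big|_{\phi_t(x)}\,F_t(x).
\end{equation}
Substituting \eqref{etB}, we obtain
\begin{equation}\label{flow}
\dot\phi_t=X_t\circ\phi_t,\qquad \dot g_tg_t^{-1}=-a_t\circ\phi_t,\qquad
\dot B_t=d(\phi_t^*\xi_t)+\tfrac12\big(dg_t\,g_t^{-1}\wedge d(a_t\circ\phi_t)\big).
\end{equation}

Conversely, a smooth path of germs $(\phi_t,1,g_t,B_t)$ has a generator $v_t$ with $v_t(0)=0$. The first two equations define $X_t$ and $a_t$. The flow of $X_t+a_t$, started at the same initial point, differs from the path by closed 2-forms, and the radial homotopy then provides $\xi_t$. The generator is analytic if the path is. All of this also holds for complex $a_t$ and $\xi_t$, and in the holomorphic category.

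We say that complex sections $e_t$ \emph{generate} a family $L^t$ of subbundles of $E_\C$ if
\begin{equation}\label{generate}
\dot l_t+[e_t,l_t]\in\Gamma(L^t)\quad\text{for every smooth family }l_t\in\Gamma(L^t).
\end{equation}
If $\pi(e_t)$ is real, then $e_t$ has a flow, and \eqref{generate} says that $\Phi_tL^0=L^t$. If the $L^t$ are involutive, then adding a section of $L^t$ to $e_t$ does not affect \eqref{generate}.

\subsection{The symbol complex and integrability}

Let $L_0\subset V_\C$ and $J_0$ be the values at $0$ of an almost generalized complex structure. The map
\[
V\to L_0^*,\qquad v\mapsto v^\flat=\pair{v,\cdot}|_{L_0},
\]
is a real linear isomorphism, and $(J_0v)^\flat=-iv^\flat$. On functions with values in $\wedge^\bullet L_0^*$, define
\[
\delta=\sum_i\zeta^i\wedge\del_i,\qquad \delta^*=-\sum_i\iota_i\del_i .
\]
Here $\zeta^i=(dx^i)^\flat$, and $\iota_i$ is the adjoint of $\zeta^i\wedge$ for a fixed Hermitian metric on $L_0$. Then $\delta^2=0$, and $\Box=\delta\delta^*+\delta^*\delta$ is the scalar operator with real constant coefficients and symbol $|p^\flat|^2$. It is elliptic.

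Near $0$, the structure is the graph of a skew map $\eps:L_0\to\bar L_0$. We view $\eps$ as the function $\pair{\eps\,\cdot,\cdot}$ with values in $\wedge^2L_0^*$. By \eqref{bracket}, the Nijenhuis tensor on the sections $f_j=e_j+\eps e_j$, with $e_j\in L_0$ constant, is
\[
\sum_{\text{cyclic}}(\del_{\pi f_1}\eps)(e_2,e_3)+\pair{[f_1,f_2]_\fg,f_3}.
\]
It therefore has the form
\begin{equation}\label{MC}
N(\eps)=\delta\eps+Q(\eps,\nabla\eps)+c(\eps),
\end{equation}
with $Q$ bilinear and $c$ polynomial, both with constant coefficients.

For small $\eps$, $u$ and $\nabla u$, the map $\Phi_u$ takes the graph of $\eps$ to the graph of some $\eps'$. By \eqref{fibre},
\begin{equation}\label{action}
\eps'\circ\phi=\mathcal A(\eps,u,\nabla u)=\eps+\delta u^\flat+O(|u|+|\eps|^2+|\nabla u|^2),
\end{equation}
where $\mathcal A$ is an analytic function of its finite-dimensional arguments.

\begin{prop}\label{weak}
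Let $L$ be an almost generalized complex structure of admissible class $C^r$. If $L$ is locally $C^r$-equivalent to a smooth structure with vanishing Nijenhuis tensor, then $L$ is integrable. If $r>1/2$, then $L$ is integrable if and only if $N_L=0$ as a distribution.
\end{prop}

\begin{proof}
We may lower $r$ and assume $r<1$. For the first claim, use Lemma \ref{potential} to write $L=\Phi_u^{-1}L'$, with $L'$ smooth and $u\in C^{1+r}$. Mollifying $u$ gives smooth generalized complex structures which converge to $L$ in $C^{r'}$ for every $r'<r$.

For $r>1/2$, the product $f\,\del_if'$ is a continuous bilinear map from $C^r\times C^r$ to distributions \cite[Lemma 1.2]{HT}. This gives a meaning to \eqref{MC}. Suppose that $N(\eps)=0$, and let a subscript $h$ denote mollification at scale $h$. Then
\[
N(\eps_h)=\big(Q(\eps_h,\nabla\eps_h)-Q(\eps,\nabla\eps)_h\big)+\big(c(\eps_h)-c(\eps)_h\big).
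\]
The second term tends to zero uniformly. The first term, at a point $x$, is unchanged if we subtract the constant $\eps(x)$ from $\eps$. The function $\eps(x+h\,\cdot)-\eps(x)$ has $C^r$ norm $O(h^r)$ on a fixed ball, so rescaling shows that this term is $O(h^{2r-1})$. Thus $L$ is integrable.

The converse is not used below. If $L$ is integrable, part (a) of the Main Lemma and the first paragraph make it a $C^{r'}$ limit of smooth generalized complex structures with $r'>1/2$. Hence $N_L=0$ by continuity of the product.
\end{proof}

\section{The linear case}\label{linear section}

The following is close to the linear algebra in \cite{CD}. We include a short proof. Let $K^\circ$ denote the annihilator of a subspace $K\subset\C^m$.

\begin{prop}\label{linear}
Let $\fl\subset\fg_\C$ be a Lagrangian subspace, and define $\fh$, $\fc$, $K$ and $\omega$ as in Example \ref{model}. Then
\begin{equation}\label{linear model}
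e^{i\,dy,\;i\omega}(K\oplus\fl\oplus K^\circ)
\end{equation}
contains no nonzero real vector. Conversely, every Lagrangian $L_0\subset V_\C$ with $L_0\cap\bar L_0=0$ is taken to a subspace \eqref{linear model} by a real map $e^{\theta,B}$ and a linear change of coordinates on $\R^m$.
\end{prop}

\begin{proof}
Start with $L_0$, and put $K=\pi(L_0)$ and $\Delta=K\cap\R^m$. Since $K+\bar K=\C^m$, we can write $\R^m=\Delta\oplus\C^k$ with $K=\Delta_\C\oplus T_{0,1}$.

Choose a linear lift $K\to L_0$, and a complex $\theta$ such that the lift of $X$ has $\fg$-component $-\theta(X)$. After applying $e^{-\theta,0}$, the lift becomes $X+\eta(X)$. By isotropy, $\eta(X)(Y)$ is skew on $K$; extend it to a complex 2-form $B$. Since $K^\circ\subset L_0$, the Lagrangian $e^{-\theta,-B}L_0$ contains $K\oplus K^\circ$. Hence
\[
L_0=e^{\theta,B}(K\oplus\fl\oplus K^\circ)
\]
for a Lagrangian $\fl\subset\fg_\C$. We are free to multiply $e^{\theta,B}$ on the left by real elements. We may also multiply it on the right by any $e^{\lambda,C}$ with $\lambda(K)\subset\fl$ and $C|_K=0$, since these preserve $K\oplus\fl\oplus K^\circ$.

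The map $\Imag:\fl\to\fg$ has kernel $\fh$ and takes values in $\fh^\perp$. By dimension, its image is $\fh^\perp$. After a right multiplication, therefore, $\vartheta=\Imag\theta|_\Delta$ takes values in $\fc$. Next, a complex form which is real on $\Delta$ agrees on $K$ with a real form: add the conjugates of the terms involving $d\bar z$. Using \eqref{heisenberg}, first for $\theta$ and then for $B$, we reach $\theta=i\vartheta$ and $B=i\omega'$. Here $\vartheta$ and $\omega'$ are real forms on $\Delta$, extended by zero.

Consider the image of $X+b+\eta\in K\oplus\fl\oplus K^\circ$ under $e^{i\vartheta,i\omega'}$. Its first two components are real exactly when $X\in\Delta$ and $\vartheta X=\Imag b$. As $\fc\cap\fh^\perp=0$, this means that $X\in\ker\vartheta$ and $b\in\fh$. The last component is then real exactly when $\eta=0$ and $\iota_X\omega'+(\vartheta,b)=0$. The pairing between $\fc$ and $\fh$ is perfect. So there are no nonzero real vectors if and only if $\vartheta$ maps onto $\fc$ and $\omega'$ is nondegenerate on $\ker\vartheta$. This proves the first claim.

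For the second claim, we can now identify $\Delta$ with $\R^{2s}\times\fc$ in such a way that $\vartheta=dy$ and $\omega'=\omega$ on $\ker\vartheta$. Then $\omega-\omega'=(\vartheta\wedge\lambda)$ for some $\lambda:\Delta\to\fh$, and \eqref{heisenberg} gives $e^{-\lambda,0}e^{i\vartheta,i\omega'}e^{\lambda,0}=e^{i\vartheta,i\omega}$.
\end{proof}

\section{Proving the Main Lemma: analytic structures}\label{gauge section}

\subsection{Elliptic regularity}

Matrices $\mathsf a^{ij}$ satisfy the \emph{Legendre--Hadamard condition} if $\sum p_ip_j\,\mathsf a^{ij}v\cdot v\ge c_0|p|^2|v|^2$ for some $c_0>0$ and all real $p$, $v$. This is an open condition. We use the following classical interior results, summing over repeated indices.

\begin{thm}\label{regularity}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(a)] Suppose $w\in W^{1,2}_{\mathrm{loc}}$ solves $\del_i(\mathsf a^{ij}\del_jw+f^i)=0$, where the $\mathsf a^{ij}$ satisfy the Legendre--Hadamard condition. If $\mathsf a^{ij},f^i\in C^{n+\alpha}$ for an integer $n\ge0$, then $w\in C^{n+1+\alpha}$, with interior estimates.
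\item[(b)] Suppose $w\in C^{1+\alpha}$ solves $\del_i\mathcal F^i(x,\eps(x),w,\nabla w)=0$, where $\mathcal F$ is analytic and $\del\mathcal F^i/\del(\del_jw)$ satisfies the Legendre--Hadamard condition along $w$. If $\eps\in C^r$ with $r>1$ admissible (including $\infty$ and $\an$), then $w\in C^{r+1}$.
\end{enumerate}
\end{thm}

Part (a) is Schauder theory for systems \cite[Ch.~5]{GM}. For $r\le\infty$, part (b) follows by applying (a) first to difference quotients of $w$ and then to its derivatives. The analytic case is Morrey's theorem \cite{Mo}.

\subsection{The gauge equation}

Let $L$ be integrable and of class $C^r$. Write it as the graph of $\eps$, with $\eps(0)=0$. Let $\eps_\nu\to\eps$ in $C^\alpha$ represent the approximations of Definition \ref{def weak}, where we may assume $\alpha<\min(r,1)$. Put $r_0=r$ if $r<1$, and $r_0=\alpha$ otherwise.

Given a small section $u$, let $\eps'$ be as in \eqref{action} and put $h=(\delta^*u^\flat)\circ\phi^{-1}$. We impose the condition
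\begin{equation}\label{gauge}
\delta h+\delta^*\eps'=0.
\end{equation}
The left side is $\del_j(\zeta^jh-\iota_j\eps')$. We test it against a $C^1$ function and change variables by $\phi$. This shows that, for $u\in C^1$, condition \eqref{gauge} is equivalent to
\begin{equation}\label{gauge2}
\del_i\Big(\det(D\phi)\,\big((D\phi)^{-1}\big)^i_j\,\big(\zeta^j\delta^*u^\flat-\iota_j\mathcal A(\eps,u,\nabla u)\big)\Big)=0.
\end{equation}
The expression inside $\del_i$ is an analytic function of $(\eps,u,\nabla u)$ which vanishes at the origin. By \eqref{action}, its linear part in $\nabla u$ is $\zeta^i\delta^*u^\flat-\iota_i\delta u^\flat$, whose divergence is $\Box u^\flat$. Identifying $V$ with $L_0^*$, we can write \eqref{gauge2} as
\begin{equation}\label{gauge3}
\Box u=\del_iR^i(\eps,u,\nabla u),
\end{equation}
where $R$ is analytic, and both $R$ and its derivative in $\nabla u$ vanish at the origin.

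\begin{lem}\label{solve gauge}
For every small $\kappa>0$ there is a ball $\Ball_\varrho$ about $0$ on which the following hold. Equation \eqref{gauge3} has a solution $u\in C^{r+1}$. For large $\nu$, the same equation for $\eps_\nu$ has a smooth solution $u_\nu$, and $u_\nu\to u$ in $C^{1+\alpha}$. All these solutions have vanishing 1-jet at $0$. They, their gradients, $\eps$ and $\eps_\nu$ are bounded by $\kappa$.
\end{lem}

\begin{proof}
Put $u(x)=\varrho\,v(x/\varrho)$ and $\tilde\eps(x)=\eps(\varrho x)$. On the unit ball, the equation becomes $\Box v=\del_iR^i(\tilde\eps,\varrho v,\nabla v)$. Since $\eps(0)=0$, we have $\|\tilde\eps\|_{C^{r_0}}\to0$ as $\varrho\to0$.

Given $f=(f^i)$, solve $\Box v=\del_if^i$ with zero boundary values, and subtract the first-order Taylor polynomial of the solution at $0$. Call the result $\mathcal Sf$. The operator $\mathcal S$ is bounded from $C^\gamma(\bar\Ball_1)$ to $C^{1+\gamma}(\bar\Ball_1)$ for each $\gamma\in(0,1)$ \cite[Thms.~8.33, 8.34]{GT}. We seek a fixed point of
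\[
v\longmapsto\mathcal S R(\tilde\eps,\varrho v,\nabla v).
\]
Let $\gamma\in\{\alpha,r_0\}$, and recall that $C^\gamma$ is a Banach algebra. On the ball $\|v\|_{C^{1+\gamma}}\le\kappa$, this map has Lipschitz constant at most $C(\|\tilde\eps\|_{C^\gamma}+\varrho+\kappa)$. Its value at $v=0$ has norm at most $C\|\tilde\eps\|_{C^\gamma}$, and it is Lipschitz in $\tilde\eps$.

So the map is a contraction of that ball when $\kappa$ is small and $\varrho$, $\|\tilde\eps\|_{C^\gamma}$ are small compared with $\kappa$. Its fixed point has norm $O(\|\tilde\eps\|_{C^\gamma})$ and depends continuously on $\tilde\eps\in C^\gamma$. For small $\varrho$, the fixed points for the two exponents agree, by uniqueness.

Fix such a $\varrho$. We obtain $u\in C^{1+r_0}$ and, using the exponent $\alpha$, solutions $u_\nu\to u$ in $C^{1+\alpha}$. For small $\kappa$, equation \eqref{gauge3} satisfies the Legendre--Hadamard condition along these solutions. By Theorem \ref{regularity}(b), each $u_\nu$ is smooth, and $u\in C^{r+1}$ also when $r>1$.
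\end{proof}

\subsection{Analyticity in the new gauge}

\begin{proof}[Proof of the Main Lemma, part (a)]
Take $u$ and $u_\nu$ from Lemma \ref{solve gauge}. For small $\kappa$, the corresponding maps $\phi$ and $\phi_\nu$ are diffeomorphisms onto open sets containing $\Ball_{\varrho/2}$. On that ball, consider $w=(h,\eps')$ and $w_\nu=(h_\nu,\eps'_\nu)$. The function $w$ is $C^\alpha$. The $w_\nu$ are smooth, bounded by $C\kappa$, and converge uniformly to $w$.

Each $\Phi_{u_\nu}$ is a smooth Courant isomorphism, so it carries the Nijenhuis tensor of $\eps_\nu$ to that of $\eps'_\nu$. Its fibre maps and its Jacobian are uniformly close to the identity. Hence $N(\eps_\nu')\to0$ in $L^2$.

Let $P(h,\eps')=(\delta h+\delta^*\eps',\,\delta\eps')$, so that $P^*P=\Box$. By \eqref{gauge} and \eqref{MC},
\begin{equation}\label{system}
Pw_\nu+\big(0,\;Q(\eps'_\nu,\nabla\eps'_\nu)+c(\eps'_\nu)\big)=\big(0,\,N(\eps'_\nu)\big).
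\end{equation}
For a cutoff $\chi$ supported in $\Ball_{\varrho/2}$, integration by parts and \eqref{system} give
\[
\|\nabla(\chi w_\nu)\|_{L^2}\le C\|P(\chi w_\nu)\|_{L^2}\le C'\kappa\,\|\nabla(\chi w_\nu)\|_{L^2}+C_\chi .
\]
Here $C'$ is independent of $\kappa$, $\varrho$ and $\nu$, and $C_\chi$ is independent of $\nu$. Choose $\kappa$ with $C'\kappa<1/2$. Then the $w_\nu$ are bounded in $W^{1,2}_{\mathrm{loc}}$, so $w\in W^{1,2}_{\mathrm{loc}}$ and $\nabla w_\nu\to\nabla w$ weakly. Since $w_\nu\to w$ uniformly, we can pass to the limit in \eqref{system}:
\begin{equation}\label{limit}
Pw+\big(0,\;Q(\eps',\nabla\eps')+c(\eps')\big)=0 .
\end{equation}

Apply $P^*$ to \eqref{limit}. The result can be read as a linear system for $w$ in divergence form, with $C^\alpha$ coefficients, whose principal part is within $O(\kappa)$ of $\Box$. Theorem \ref{regularity}(a) gives $w\in C^{1+\alpha}$. Read as a nonlinear system, it is polynomial in $(w,\nabla w)$, so Theorem \ref{regularity}(b) shows that $w$ is analytic. Thus $\Phi_uL$, the graph of $\eps'$, is analytic, and $N(\eps')=0$ by \eqref{limit}.
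\end{proof}

\section{Proving the Main Lemma: analytic equivalences}\label{symmetry section}

In this section, $L$ is an analytic generalized complex germ with endomorphism $J$, and $0<\alpha<1$.

\subsection{Symmetries from generating functions}

The flow of $J\,df$ preserves $L$, but it depends nonlocally on $f$. We need symmetries which are given pointwise by the 2-jet of a function.

Regard $p\in(\R^m)^*$ as a constant section, and write $Jp=X_p+a_p+\xi_p$. Let $\hat\phi_t(x,p)$ be the flow of $X_p$. It is defined for $0\le t\le1$ on a neighbourhood $\Sigma$ of the origin in $(x,p)$-space, and $\hat\phi_t(x,0)=x$. On $\Sigma$, put
\[
\hat a_t=a_p(\hat\phi_t),\qquad \hat\xi_t=\sum_i(\xi_p)_i(\hat\phi_t)\,d\hat\phi_t^{\,i}.
\]
Define maps $\hat g_t:\Sigma\to G$ and 2-forms $\hat B_t$ on $\Sigma$ by $\hat g_0=1$, $\hat B_0=0$ and
\[
(\del_t\hat g_t)\hat g_t^{-1}=-\hat a_t,\qquad \del_t\hat B_t=d\hat\xi_t+\tfrac12\big(d\hat g_t\,\hat g_t^{-1}\wedge d\hat a_t\big).
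\]
All these objects are analytic. Finally, let
\[
y(x,p)=\int_0^1\hat\phi_t(x,p)\,dt .
\]
Since $y(x,0)=x$, the functions $(y,p)$ are analytic coordinates on $\Sigma$ near the origin.

Let $f\in C^{2+\alpha}$ be a real function with $df(0)=0$ and with $\nabla^2f(0)$ small. The submanifold $\{p=df(y)\}$ of $\Sigma$ is then the image of a $C^{1+\alpha}$ map $j(x)=(x,p(x))$. Set
\[
\Theta_f=\big(\hat\phi_1\circ j,\;1,\;\hat g_1\circ j,\;j^*\hat B_1\big).
\]

\begin{lem}\label{generating}
The germ $\Theta_f$ is a Courant isomorphism of class $C^\alpha$ which preserves $L$. Its fibre map at the point $x(y,df(y))$ is $M(y,df(y),\nabla^2f(y))$, where $M$ is analytic, independent of $f$, and satisfies
\[
M(0,0,H)=1+\sum_{i,j}H_{ij}\,J_0dx^j\wedge dx^i+O(|H|^2).
\]
\end{lem}

\begin{proof}
Suppose first that $f$ is smooth. The maps $\phi_t=\hat\phi_t\circ j$ are germs of diffeomorphisms. Define 1-forms $\mu_t$ by requiring that the components of $\mu_t$ at $\phi_t(x)$ be $p(x)$. Pulling back the equations above by $j$ gives \eqref{flow} for the section $J\mu_t$. So $\Theta_f$ is the time-1 flow of $J\mu_t$.

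The section $J\mu_t+i\mu_t$ lies in $L$ and has real anchor, so its flow preserves $L$. By \eqref{flow}, the two flows differ at time 1 only in their 2-forms, and the difference is $i\,d\int_0^1\phi_t^*\mu_t\,dt$. This vanishes, because
\[
\int_0^1\phi_t^*\mu_t\,dt=j^*\Big(\sum_ip_i\,dy^i\Big)=d(f\circ y\circ j).
\]
Hence $\Theta_f$ preserves $L$.

For general $f$, approximate it in $C^2$ by smooth functions with the same 2-jet at $0$. The argument applies to all of them on one fixed neighbourhood, and there the maps $j$ converge in $C^1$. Both the equation $dB=-g^*\Omega$ and the invariance of $L$ pass to the limit.

The fibre map is an analytic function of the 1-jet of $j$, hence of $(y,df,\nabla^2f)$. If $\nabla^2f(0)=H$, then $\mu_t(0)=0$ and $\nabla\mu_t(0)=H+O(|H|^2)$. The expansion of $M$ now follows from \eqref{flow fibre}.
\end{proof}

\subsection{Normalizing an equivalence}

Choose a $J_0$-invariant Euclidean product $(\cdot,\cdot)_+$ on $V$. Let $\ell$ be a linear functional on $\mathrm{End}(V)$ with $\ell(v\wedge w)=(v,J_0w)_+$. Then
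\[
\Delta_0f:=\ell\Big(\sum_{i,j}\del_i\del_jf\;J_0dx^j\wedge dx^i\Big)=\sum_{i,j}(dx^i,dx^j)_+\,\del_i\del_jf
\]
is elliptic. Write $F_\Phi(x)$ for the fibre map of $\Phi$ at $x$.

\begin{lem}\label{normalize}
Let $\Phi$ be a germ of class $C^\alpha$ with $F_\Phi(0)=1$. There is $f\in C^{2+\alpha}$, with vanishing 2-jet at $0$, such that $\ell(F_{\Phi\circ\Theta_f}-1)=0$ near $0$.
\end{lem}

\begin{proof}
Regard $\hat\phi_1$ as a function of $(y,p)$. Put $\psi_f(y)=\hat\phi_1(y,df(y))$ and $M_f=M(y,df,\nabla^2f)$. The required equation is $\Delta_0f=Z(f)$, where
\[
Z(f)=-\ell\big((F_\Phi\circ\psi_f-1)M_f\big)-\ell\Big(M_f-1-\sum_{i,j}\del_i\del_jf\;J_0dx^j\wedge dx^i\Big).
\]
Let $[\,\cdot\,]_\alpha$ denote the H\"older seminorm. Let $\mathcal K$ be the set of $f\in C^{2+\alpha}(\bar\Ball_\varrho)$ with vanishing 2-jet at $0$ and $[\nabla^2f]_\alpha\le\Lambda$. It is convex, and compact in $C^2(\bar\Ball_\varrho)$. For $f\in\mathcal K$ we have $|\nabla^2f|\le\Lambda\varrho^\alpha$, $|df|\le\Lambda\varrho^{1+\alpha}$ and $Z(f)(0)=0$.

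Fix $\Lambda$ and let $\varrho$ be small. Then $\psi_f$ fixes $0$ and has Lipschitz constant at most $2$. So $[F_\Phi\circ\psi_f]_\alpha\le C$ and $|F_\Phi\circ\psi_f-1|\le C\varrho^\alpha$. Also $|M_f|\le C$ and $[M_f]_\alpha\le C(1+\Lambda)$. These bounds control the first term of $Z(f)$. The second term is an analytic function of $(y,df,\nabla^2f)$ whose derivative in the last variable vanishes at the origin. Altogether,
\[
[Z(f)]_\alpha\le C_0+C(1+\Lambda)\varrho^\alpha+C\varrho^{1-\alpha}+C(\varrho+\Lambda\varrho^\alpha)\Lambda,
\]
with constants independent of $\Lambda$ and $\varrho$.

For $b\in C^\alpha(\bar\Ball_\varrho)$ with $b(0)=0$, solve $\Delta_0f=b$ with zero boundary values, and subtract the second-order Taylor polynomial at $0$. The result $\mathcal S'b$ still solves the equation. By the Schauder estimate \cite[Ch.~6]{GT} and scaling, $[\nabla^2\mathcal S'b]_\alpha\le C_1[b]_\alpha$, with $C_1$ independent of $\varrho$.

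Take $\Lambda=C_1(C_0+1)$, and then take $\varrho$ small. The map $\mathcal S'Z$ sends $\mathcal K$ to itself. It is continuous in the $C^2$ topology. Indeed, if $f_n\to f$ in $\mathcal K$, then $Z(f_n)\to Z(f)$ uniformly and with bounded $C^\alpha$ norms, hence in $C^{\alpha/2}$. Schauder's fixed point theorem now gives $f$.
\end{proof}

\begin{proof}[Proof of the Main Lemma, part (b)]
Let $\Phi L=L'$, where $L$ and $L'$ are analytic and $\Phi$ is of class $C^\alpha$. After replacing $L'$ by an analytically equivalent germ, we may assume $F_\Phi(0)=1$. By Lemmas \ref{generating} and \ref{normalize}, we may replace $\Phi$ by $\Phi\circ\Theta_f$ and assume also that $\ell(F_\Phi-1)=0$.

Write $\Phi=\Phi_u$ as in Lemma \ref{potential}. Write $L$ and $L'$ as the graphs of analytic functions $\eps$ and $\eps'$ over their common fibre $L_0$. Then $u=X+a+\xi$ solves the analytic first-order system
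\[
\mathcal G(x,u,\nabla u):=\Big(\mathcal A(\eps(x),u,\nabla u)-\eps'(x+X),\;\;\ell\big(F(u,\nabla u)-1\big),\;\;\dv\xi\Big)=0 .
\]
By \eqref{fibre} and \eqref{action}, the derivative of $\mathcal G$ in $\nabla u$ at the origin is the operator
\[
P'u=\big(\delta u^\flat,\;\ell(\sigma(\nabla u)),\;\dv\xi\big).
\]

We claim that the symbol of $P'$ is injective at every real covector $p\ne0$. Let $v\in V$ lie in its kernel. From $p^\flat\wedge v^\flat=0$ we get $v^\flat\in\C p^\flat$, that is, $v=c_1p+c_2J_0p$ with $c_1,c_2$ real. The second component gives $0=\ell(v\wedge p)=c_2(p,p)_+$, so $c_2=0$. The third then gives $c_1|p|^2=0$. Thus $v=0$.

It follows that the divergence-form system $P'^*\mathcal G(x,u,\nabla u)=0$ satisfies the Legendre--Hadamard condition along $u$ near $0$. By Theorem \ref{regularity}(b), $u$ is analytic.
\end{proof}

\section{From the Main Lemma to the Main Theorem}\label{final section}

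It remains to classify analytic germs up to analytic equivalence. The next lemma turns complex changes of gauge into real ones.

\begin{lem}\label{moser}
Let $L^t$, $0\le t\le1$, be generalized complex structures near $0$, generated by complex sections $e_t$ with $e_t(0)=0$. Suppose that $L^t$ and $e_t$ are analytic in $(t,x)$. Then $L^0$ and $L^1$ are analytically equivalent.
\end{lem}

\begin{proof}
Since $L^t\cap\bar L^t=0$, we have $E_\C=E\oplus L^t$ as real bundles. Let $v_t$ be the component of $e_t$ in $E$. It is analytic and vanishes at $0$, and it also generates $L^t$. Its flow exists near $0$ up to time 1, fixes $0$, and takes $L^0$ to $L^1$.
\end{proof}

On $\R^m=\R^{2s}\times\fc\times\C^k$, put $w=(q,y,\bar z)$. Then $(w,z)$ are independent complex linear coordinates on the complexification $\C^m$, and $K$ is spanned by the $\del_{w_j}$. Analytic germs on $\R^m$ extend to holomorphic germs on $\C^m$, compatibly with the bracket.

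\begin{proof}[Proof of the Main Theorem, part (a)]
By the Main Lemma, we may assume that $L$ is analytic. By Proposition \ref{linear}, we may also assume that $\R^m=\R^{2s}\times\fc\times\C^k$ and that $L_0$ has the form \eqref{linear model}. Let $\Gamma$ be as in Example \ref{model}. Then $W=\Gamma^{-1}L$ extends to a holomorphic involutive Lagrangian subbundle near $0\in\C^m$, with fibre
\[
W_0=K\oplus\fl\oplus\operatorname{span}(dz)
\]
at the origin.

Choose a Lagrangian subspace $\fl'\subset\fg_\C$ complementary to $\fl$. Then $W$ is the graph of a skew map
\[
\eps(w,z):W_0\to\operatorname{span}(dw)\oplus\fl'\oplus\operatorname{span}(\del_z).
\]
As a 2-form on $W_0$, it decomposes as $\eps=\eps_0+\eps_1+\eps_2$, where $\eps_j$ has degree $j$ in $K^*$. For $0<t\le1$, let $W^t$ be the pushforward of $W$ by $(w,z)\mapsto(w/t,z)$. It is the graph of
\[
\eps^t(w,z)=(\eps_0+t\eps_1+t^2\eps_2)(tw,z).
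\]
This family extends analytically to $t=0$, and $W^0$ is involutive by continuity. Since $\eps^0=\eps_0(0,z)$, we have $W^0=K\oplus D$. Here $D$ is a centred holomorphic Dirac structure on $\C^k$ with fibre $\fl\oplus T_{1,0}^*$ at $0$.

Let $\mathcal E=\sum_jw_j\del_{w_j}$. For $t>0$, the family $W^t$ is generated by $-t^{-1}\mathcal E$. Since $\mathcal E+\eps^t\mathcal E$ is a section of $W^t$, it is also generated by
\[
e_t=t^{-1}\eps^t\mathcal E=(\eps_1+t\eps_2)(tw,z)\,\mathcal E,
\]
where we used $\eps_0\mathcal E=0$. This section is analytic up to $t=0$ and vanishes at the origin. By continuity, \eqref{generate} holds at $t=0$ as well.

Now restrict to $\R^m$ and put $L^t=\Gamma W^t$. Every $L^t$ has fibre $L_0$ at the origin, so all of them are generalized complex on a common neighbourhood of $0$. The family is generated by $\Gamma e_t$, and it joins $L^0=L(s,D)$ to $L^1=L$. Lemma \ref{moser} completes the proof.
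\end{proof}

\begin{proof}[Proof of the Main Theorem, part (b)]
Conditions (i) and (ii) are equivalent by the Main Lemma.

\emph{(ii) implies (iii).} Let $\Phi$ be a real analytic equivalence between the models. Then $\Gamma'^{-1}\Phi\Gamma$ extends to a holomorphic Courant isomorphism $(\phi,A,g,B)$ near $0\in\C^m$, which takes $K\oplus D$ to $K'\oplus D'$. Its component $A$ is that of $\Phi$, so it is real. The derivative of $\phi$ at $0$ takes $K$ to $K'$. Therefore $k=k'$, and the image under $\phi$ of $S=\{w=0\}$ is transverse to $K'$.

For any complex $k$-dimensional submanifold $S_1$ through $0$ which is transverse to $K$, consider the restriction
\[
\{\,Y+b+\eta|_{TS_1}\;:\;Y+b+\eta\in K\oplus D,\ Y\in TS_1\,\}.
\]
The biholomorphism $z:S_1\to\C^k$ identifies it with $D$. The same holds for $K'\oplus D'$. By \eqref{etB}, the holomorphic Courant isomorphism $(\phi|_S,A,g|_S,B|_S)$ takes the restriction of $K\oplus D$ to $S$ onto the restriction of $K'\oplus D'$ to $\phi(S)$. So $D$ and $D'$ are isomorphic.

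Finally, $A$ takes the Lagrangian subalgebra of $D$ to that of $D'$. As $A$ is real, $A\fh=\fh'$. The equation $m=2s+\dim\fh+2k$ then gives $s=s'$.

\emph{(iii) implies (ii).} We first show that the complement does not matter. Given two complements $\fc$ and $\fc'$ to $\fh^\perp$, let $\lambda:\fc\to\fc'$ be the projection along $\fh^\perp$. Define $\Gamma_t$ by replacing $y$ with $(1-t)y+t\lambda(y)$ in the formula for $\Gamma$. The image of each of these linear maps is a complement to $\fh^\perp$, so each $\Gamma_t(K\oplus D)$ is generalized complex near $0$. By Section \ref{flow section}, the path $\Gamma_t$ has an analytic generator vanishing at $0$, and Lemma \ref{moser} applies.

Now let $\Psi=(\phi,A,g,B)$ take $D$ to $D'$, with $A$ real. Both $A$ and the linear part of $\phi$ act as real analytic Courant isomorphisms which take models to models. We may therefore assume that $A=1$, that $\phi$ is tangent to the identity, and that the two models use the same complement.

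Write $\Psi=\Phi_u$, with $u$ holomorphic and $u(0)=0$. By \eqref{etB}, each $D^t=\Phi_{tu}D$ has fibre $\fl\oplus T^*_{1,0}$ at the origin. By Section \ref{flow section}, the path $\Phi_{tu}$ has a holomorphic generator $e_t$ on $\C^k$ with $e_t(0)=0$. This section has zero bracket with the constant sections of $K$, so it generates $K\oplus D^t$. Thus $\Gamma e_t$ generates the family of models $L(s,D^t)$. By Lemma \ref{moser}, $L(s,D)$ and $L(s,D')$ are analytically equivalent.
\end{proof}

\end{document}
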